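\documentclass[a4paper,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\RG}{\mathcal{R}(G)}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\ty}[1]{\mathsf{#1}}

\begin{document}
\title{Semilinear automorphisms of non-quasi-split groups\\ over local and global fields}
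\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a connected reductive group $G$ over a field $k$, consider the exact sequence $1\to \Aut G\to \Aut(G\to\Spec k)\to \Aut_G(k)\to 1$. Stulemeijer characterised its splitting for quasi-split groups, and for inner forms of $\mathrm{SL}_n$ over a local field. We characterise it for every connected reductive group over every local or global field. Over a local field, the sequence splits if and only if the sequence of the based root datum has a section for which the Kottwitz invariant of $G$ is a universal norm. As a consequence, we list all non-quasi-split absolutely simple groups over local fields for which the sequence splits. The main case is that of $\F_q(\!(T)\!)$, whose automorphism group is infinite and is not a Galois group of the field.
\end{abstract}

\tableofcontents

\section{Introduction}
The automorphisms of the classical groups, viewed as abstract groups, are described in the book of J.\ Dieudonn\'e \cite{Di71}. For isotropic simple algebraic groups, a uniform description is due to A.\ Borel and J.\ Tits.

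\begin{theorem*}[{\cite[Corollaire 8.13]{BT73}}]
Let $G$ be an isotropic, adjoint, absolutely simple group over an infinite field $k$, with $k$ imperfect if its characteristic is $2$ or $3$. Each automorphism of the abstract group $G(k)$ is induced by a unique semilinear automorphism of $G$.
\end{theorem*}

A \textbf{semilinear automorphism} is an automorphism of the group scheme $G$ that covers some automorphism of $\Spec k$. Write $\Aut(G\to\Spec k)$ for the group they form, and $\Aut_G(k)$ for its image in $\Aut(k)$. For any connected reductive $G$, we get an exact sequence
\begin{equation}\label{SG}
1\to \Aut G\to \Aut(G\to\Spec k)\to \Aut_G(k)\to 1.
\end{equation}
In \cite{St19}, T.\ Stulemeijer raised the problem of computing $\Aut_G(k)$ and of deciding when \eqref{SG} splits. He solved it for two families: the quasi-split groups, and the groups $\SL_n(D)$ over a local field. (Local fields are non-archimedean throughout.) We solve it for all connected reductive groups over local and global fields. Here is a concrete sample, proved in Section~\ref{Sec:simple}.

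\begin{corollary*}[of Theorem~\ref{Thm:table}]
Let $K=\F_q(\!(T)\!)$ with $q=p^i$, and let $G$ be an absolutely simple $K$-group which is not quasi-split. Then \eqref{SG} splits in exactly the following cases.
\begin{enumerate}
\item $G$ is isogenous to $\SL_n(D)$, where the degree $d$ of the division algebra $D$ is prime to $p$ and $\gcd(nd,i(q-1))$ divides $n$.
\item $G$ is of type $^1\ty E_6$, $q\equiv 2 \pmod 3$ and $3\nmid i$.
\item $G$ is of type $^2\ty A_{2n-1}$ or $^2\ty D_n$, the associated quadratic extension is ramified, and $q\equiv 3\pmod 4$.
\item $G$ is of type $^1\ty D_n$, its Kottwitz invariant is fixed by an automorphism of order $2$ of its based root datum, and $q\equiv 3\pmod 4$.
\end{enumerate}
\end{corollary*}

To state the general result, let $\RG$ be the $k$-scheme of based root datum of $G$ \cite[Section 3]{St19}. It encodes the based root datum $R$ of $G$ together with the $*$-action of $\Gamma=\Gal(k_s/k)$, and has its own exact sequence
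\begin{equation}\label{SR}
1\to \Aut \RG\to \Aut(\RG\to\Spec k)\to \Aut_{\RG}(k)\to 1.
\end{equation}
Stulemeijer's bowtie theorem \cite[Theorem 1.3]{St19} says that for quasi-split $G$, \eqref{SG} splits if and only if \eqref{SR} does.

Let $\Lambda$ be the quotient of the coweight lattice of $G$ by its coroot lattice. Over a local field $K$, the position of $G$ among its inner forms is recorded by its \textbf{Kottwitz invariant} $\kappa(G)$. This is an element of the finite group of coinvariants $C=\Lambda_\Gamma$, on which $\Aut(\RG\to\Spec K)$ acts. Hence a section of \eqref{SR} over a subgroup $A\leq\Aut(K)$ makes $A$ act on $C$. We call $x\in C$ a \textbf{universal norm} if, for every normal subgroup $A'$ of finite index in $A$ acting trivially on $C$, it lies in the image of
\[\Nm_{A/A'}=\sum_{a\in A/A'}a\colon C\to C .\]
For finite $A$, this just means $x\in\Nm_A(C)$.

\begin{theorem}\label{Thm:local}
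Let $G$ be a connected reductive group over a local field $K$. The group $\Aut_G(K)$ is open in $\Aut(K)$, and is the image of the stabiliser of $\kappa(G)$ in $\Aut(\RG\to\Spec K)$. The sequence \eqref{SG} splits if and only if \eqref{SR} has a section over $\Aut_G(K)$ for which $\kappa(G)$ is a universal norm.
\end{theorem}

The case $\kappa(G)=0$ is the bowtie theorem over $K$. Theorem~\ref{Thm:lift} below is more precise, since it decides which sections of \eqref{SR} lift, over any open subgroup of $\Aut(K)$.

For absolutely simple groups (a finite centre is allowed), the criterion becomes numerical. Let $N$ be the order of the profinite group $\Aut_G(K)$. It is an integer in characteristic $0$, and an integer times $p^\infty$ in characteristic $p$.

\begin{theorem}\label{Thm:table}
Let $G$ be an absolutely simple group over a local field $K$, and assume that $G$ is not quasi-split. If $G$ is of inner type, $\Aut_G(K)=\Aut(K)$. Otherwise $G$ becomes of inner type over a quadratic extension $L$, and $\Aut_G(K)$ consists of the automorphisms that extend to $L$. The sequence \eqref{SG} splits if and only if $N$ satisfies the following condition.
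\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l}
Type of $G$ & Condition\\ \hline
$^1\ty A_{nd-1}$, isogenous to $\SL_n(D)$ with $D$ of degree $d$ & $\gcd(nd,N)\mid n$\\
$^2\ty A_{2n-1}$, $\ty B_n$, $\ty C_n$, $^2\ty D_n$, $\ty E_7$ & $2\nmid N$\\
$^1\ty D_n$, if an element of order $2$ of $\Aut R$ fixes $\kappa(G)$ & $4\nmid N$\\
$^1\ty D_n$, otherwise & $2\nmid N$\\
$^1\ty E_6$ & $3\nmid N$
\end{tabular}
\end{center}
Equivalently, $G$ is defined over the fixed field of every finite subgroup of $\Aut_G(K)$.
\end{theorem}

For $\SL_n(D)$ this is \cite[Theorems 1.4 and 1.5]{St19}, which we recover by a different method. To our knowledge, the other rows are new.

Over a global field, $G$ has an inner class $\xi(G)$ (see Section~\ref{Sec:cocycles}) and a Kottwitz invariant $\kappa_v(G)$ at each place $v$. Besides the local conditions there is one global obstruction $\omega$, which lies in a quotient of $\Lambda$ (see Definition~\ref{Def:omega}).

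\begin{theorem}\label{Thm:global}
Let $G$ be a connected reductive group over a global field $k$, and let $A=\Aut_G(k)$. The sequence \eqref{SG} splits if and only if \eqref{SR} has a section $s$ over $A$ such that
\begin{enumerate}
\item[\rm(i)] $s(A)$ fixes $\xi(G)$;
\item[\rm(ii)] for each finite place $v$, with stabiliser $A_v\leq A$, the element $\kappa_v(G)$ is in the image of $\Nm_{A_v}$;
\item[\rm(iii)] $\omega(s)=0$.
\end{enumerate}
If $G$ is absolutely simple and not of type $^1\ty A_n$ or $^1\ty D_{2n+1}$, then {\rm(iii)} follows from {\rm(i)} and {\rm(ii)}.
\end{theorem}

For $p$-adic and global fields, $\Aut(k)$ is finite. The problem is then one of Galois descent, and we settle it with the cohomological results of R.\ Kottwitz recalled in Appendix~\ref{App}. The difficulty lies with $K=\F_q(\!(T)\!)$, where the fixed field of $\Aut(K)$ is $\F_p$ and there is no subfield to descend to. For $\SL_n(D)$, Stulemeijer overcomes this by gluing explicit matrix formulas. We instead construct a maximal torus which is equivariant, and elliptic for the action of all the field automorphisms at hand. On that torus the problem is abelian, and a corestriction argument solves it. Passing to an elliptic torus is a classical device in Galois cohomology (see \cite{Kn65}, \cite{Ko86}), and our torus comes from a twisted Coxeter element in the sense of T.\ A.\ Springer \cite{Sp74}.

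\section{Semilinear automorphisms and extensions of cocycles}\label{Sec:cocycles}
In this section $k$ is any field, and $G$ is a connected reductive $k$-group with based root datum $R$. For $A\leq\Aut(k)$, let $\Gamma_A$ be the group of automorphisms of $k_s$ that preserve $k$ and restrict to an element of $A$. It is an extension of $A$ by $\Gamma$. We put $\Gamma^+=\Gamma_{\Aut(k)}$.

Let $G_0$ be the pinned split group of type $R$ over the prime field, and let $H$ be its adjoint group. The pinning gives a maximal torus $T_0\leq H$, with Weyl group $W$, simple roots $\Delta$ and cocharacter lattice $X$. Thus $\Lambda=X/\Z\Delta^\vee=\pi_1(H)$. The group $E=\Aut R$ acts on $G_0$ and $H$ by pinned automorphisms, and the semilinear automorphisms of $(G_0)_{k_s}$ lying over $\Gamma^+$ form the group
\[\mathcal A=H(k_s)\rtimes(E\times\Gamma^+).\]

Fix an isomorphism $G_{k_s}\cong (G_0)_{k_s}$. The descent datum of $G$ is a homomorphism
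\[j\colon\Gamma\to\mathcal A,\qquad j(\gamma)=z_\gamma\,\bar\jmath(\gamma),\qquad \bar\jmath(\gamma)=(r(\gamma),\gamma).\]
Here $r\colon\Gamma\to E$ is the $*$-action, which defines a quasi-split $k$-form $H_r$ of $H$, and $z$ is a continuous cocycle in $H_r(k_s)$. The \textbf{inner class} of $G$ is $\xi(G)=[z]\in H^1(k,H_r)$. It is trivial exactly when $G$ is quasi-split.

Let $\mathcal N$ be the normaliser of $j(\Gamma)$ in $\mathcal A$, and $\bar{\mathcal N}$ that of $\bar\jmath(\Gamma)$ in $E\times\Gamma^+$. Then
\[\Aut(G\to\Spec k)=\mathcal N/j(\Gamma),\qquad \Aut(\RG\to\Spec k)=\bar{\mathcal N}/\bar\jmath(\Gamma).\]
This is the description of \cite[Section 4]{St19} in other notation. Indeed, an element of $\mathcal N$ acts on the $j(\Gamma)$-invariant functions, hence on $G$. Conversely, a semilinear automorphism of $G$ extends uniquely to $G_{k_s}$ once its field automorphism has been extended to $k_s$. The projection $\mathcal A\to E\times\Gamma^+$ induces the natural map
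\[\pi\colon\Aut(G\to\Spec k)\to\Aut(\RG\to\Spec k).\]
An element $x=(e,\beta)\in\bar{\mathcal N}$ acts on cocycles by $(xz)_\gamma=x(z_{\beta^{-1}\gamma\beta})$. As usual, $\bar\jmath(\Gamma)$ acts trivially on cohomology classes, so $\Aut(\RG\to\Spec k)$ acts on $H^1(k,H_r)$.

\begin{definition}
Let $A\leq\Aut(k)$. A \textbf{section over} $A$ is a homomorphism $s\colon A\to\Aut(\RG\to\Spec k)$ such that $s(\alpha)$ maps to $\alpha$ for all $\alpha\in A$. It \textbf{lifts} if $s=\pi\circ\tilde s$ for some homomorphism $\tilde s\colon A\to\Aut(G\to\Spec k)$. No continuity is required.
\end{definition}

Clearly \eqref{SG} splits if and only if some section over $\Aut_G(k)$ lifts.

\begin{proposition}\label{Prop:formal}
\begin{enumerate}
\item The image of $\pi$ is the stabiliser of $\xi(G)$.
\item Sections $s$ over $A$ correspond to homomorphisms $\rho\colon\Gamma_A\to E$ extending $r$, with $s(\beta|_k)$ the class of $(\rho(\beta),\beta)$.
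\item Let $\beta\in\Gamma_A$ act on $H(k_s)$ as $(\rho(\beta),\beta)$. Then $s$ lifts if and only if there is a cocycle $\Gamma_A\to H(k_s)$ whose restriction to $\Gamma$ is continuous of class $\xi(G)$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $x\in\bar{\mathcal N}$, the subgroup $xj(\Gamma)x^{-1}$ consists of the elements $(xz)_\gamma\bar\jmath(\gamma)$. So $hx\in\mathcal N$ for some $h\in H(k_s)$ if and only if $xz$ is cohomologous to $z$. This proves (1).

The preimage of $s(A)$ in $\bar{\mathcal N}$ projects isomorphically onto $\Gamma_A$, so it is the graph of a homomorphism extending $r$. Conversely, such a graph normalises $\bar\jmath(\Gamma)$, because $\Gamma$ is normal in $\Gamma_A$. This proves (2).

In the same way, lifts of $s$ correspond to homomorphisms $\beta\mapsto c_\beta\,(\rho(\beta),\beta)$ from $\Gamma_A$ to $\mathcal A$ extending $j$, that is, to cocycles $c$ extending $z$. If $c|_\Gamma$ is only cohomologous to $z$, we replace $c_\beta$ by $h^{-1}c_\beta\,\beta(h)$ for a suitable $h\in H(k_s)$.
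\end{proof}

\begin{remark}\label{Rem:finite}
For $\xi(G)=1$, the trivial cocycle gives back the bowtie theorem. For the analogue of (1) concerning algebraic automorphisms, see \cite{Ga12}. If $A$ is finite, then $\Gamma_A=\Gal(k_s/k^A)$ contains $\Gamma$ as an open subgroup, so $\rho$ and $c$ are continuous. In that case $\rho$ defines a $k^A$-form $H_\rho$ of $H_r$, and $s$ lifts if and only if $\xi(G)$ is the restriction of a class in $H^1(k^A,H_\rho)$.
\end{remark}

\section{Reductive groups over a local field}
\subsection{Automorphisms of local fields and the Kottwitz invariant}
We keep the notation of Section~\ref{Sec:cocycles}, with $k=K$ a local field of characteristic exponent $p$ (so $p=1$ in characteristic $0$). Every automorphism of $K$ preserves the valuation. We write $U_K$ for the group of principal units.

If $p=1$, then $\Aut(K)$ is finite and we set $J=1$. If $K=\F_q(\!(T)\!)$ with $q=p^i$, let $J$ be the kernel of the action of $\Aut(K)$ on $K^\times/U_K$. It is an infinite pro-$p$ group, and
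\[\Aut(K)=(J\rtimes\F_q^\times)\rtimes\Gal(\F_q/\F_p).\]

Every open subgroup $A\leq\Aut(K)$ has a \textbf{Hall subgroup}, by which we mean a finite subgroup $B$ of order prime to $p$ such that $[A:B(A\cap J)]$ is a power of $p$. If $p=1$, take $B=A$. If $p>1$, apply Hall's theorem to the finite solvable group $A/(A\cap J)$, and then the Schur--Zassenhaus theorem. Note that $B\cap J=1$. An abstract finite quotient of a pro-$p$ group is a $p$-group, since its $\ell$-th power map is onto for each prime $\ell\neq p$. Hence
\begin{equation}\label{Hall}
\text{the image of $B$ in any finite quotient of $A$ has $p$-power index.}
\end{equation}

By Theorem~\ref{Thm:Klocal}, there is a bijection $H^1(K,H_r)\to C=\Lambda_\Gamma$. We define $\kappa(G)$ as the image of $\xi(G)$. An element $(e,\beta)\in\bar{\mathcal N}$ acts on $C$ through $e$, and the bijection is equivariant for this action because it is canonical.

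\begin{lemma}\label{Lem:open}
There is a section over an open subgroup of $J$ which acts trivially on $C$. In particular, $\Aut_G(K)$ is open in $\Aut(K)$.
\end{lemma}
\begin{proof}
We may assume $p>1$. Let $L=K(x)$ be the fixed field of $\ker r$, and let $f$ be the minimal polynomial of $x$. As $\alpha\in J$ tends to $1$, the polynomial $\alpha(f)$ tends to $f$. By Hensel's lemma, it eventually has a root $x_\alpha\in L$ with $x_\alpha\to x$. Let $\beta_\alpha\in\Aut(L)$ be the extension of $\alpha$ sending $x$ to $x_\alpha$. Then $\beta_\alpha\to1$ pointwise, hence in $\Aut(L)$.

For $\gamma\in\Gal(L/K)$, we have $\beta_\alpha\gamma=\gamma'\beta_\alpha$ for some $\gamma'\in\Gal(L/K)$. The element $\beta_\alpha(\gamma x)=\gamma'(x_\alpha)$ is close both to $\gamma x$ and to $\gamma' x$. So $\gamma'=\gamma$ when $\alpha$ is near $1$.

Choose an open subgroup of $\Aut(L)$ meeting $\Gal(L/K)$ trivially. Let $Z$ be the group of its elements that preserve $K$ and centralise $\Gal(L/K)$. Then $Z$ embeds in $\Aut(K)$, with open image by the above. For $\beta\in Z$ with an extension $\tilde\beta$ to $K_s$, the element $(1,\tilde\beta)$ lies in $\bar{\mathcal N}$, and its class depends only on $\beta$. This defines a section acting trivially on $C$. The last assertion follows from Proposition~\ref{Prop:formal}(1).
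\end{proof}

The rest of this section proves the following result.

\begin{theorem}\label{Thm:lift}
Let $s$ be a section over an open subgroup $A\leq\Aut(K)$, and let $B$ be a Hall subgroup of $A$. The following are equivalent.
\begin{enumerate}
\item[\rm(a)] The section $s$ lifts.
\item[\rm(b)] $A$ fixes $\kappa(G)$, and the restriction of $s$ to each finite subgroup of $A$ lifts.
\item[\rm(c)] $A$ fixes $\kappa(G)$, the order of $\kappa(G)$ is prime to $p$, and $\kappa(G)\in\Nm_B(C)$.
\item[\rm(d)] $\kappa(G)$ is a universal norm.
\end{enumerate}
\end{theorem}

\subsection{Necessary conditions for a section to lift}
\begin{lemma}\label{Lem:finite}
A section over a finite subgroup $F\leq\Aut(K)$ lifts if and only if $\kappa(G)\in\Nm_F(C)$.
\end{lemma}
\begin{proof}
The field $K^F$ is local. By Theorem~\ref{Thm:Klocal}, the restriction map $H^1(K^F,H_\rho)\to H^1(K,H_r)$ is the transfer $\Lambda_{\Gamma_F}\to\Lambda_\Gamma$, whose image is $\Nm_F(C)$. Now apply Remark~\ref{Rem:finite}.
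\end{proof}

\begin{lemma}\label{Lem:psub}
If $p>1$, every subgroup of finite index in $\Aut(K)$ contains finite $p$-groups of arbitrarily large order.
\end{lemma}
\begin{proof}
We use an observation from \cite[Section 6.3]{St19}. By local class field theory, $K$ has a totally ramified abelian extension of degree $p^m$ for each $m$. This extension is isomorphic to $K$ as a field, so $\Aut(K)$ has a subgroup of order $p^m$. Its intersection with the given subgroup has index bounded independently of $m$.
\end{proof}

\begin{proposition}\label{Prop:easy}
In Theorem~\ref{Thm:lift}, we have {\rm(a)}$\Rightarrow${\rm(b)}$\Rightarrow${\rm(c)}$\Leftrightarrow${\rm(d)}.
\end{proposition}
\begin{proof}
Put $\kappa=\kappa(G)$. The implication (a)$\Rightarrow$(b) follows from Proposition~\ref{Prop:formal}(1).

Assume (b). By Lemma~\ref{Lem:finite}, $\kappa\in\Nm_B(C)$. If $p>1$, apply that lemma also to large finite $p$-subgroups of the kernel of the action of $A$ on $C$. We get $\kappa\in p^mC$ for all $m$, so $\kappa$ has order prime to $p$. Thus (c) holds.

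If $A''\leq A'$ are normal of finite index in $A$ and act trivially on $C$, then
\begin{equation}\label{tower}
\Nm_{A/A''}=[A':A'']\Nm_{A/A'}.
\end{equation}
So in (d) it suffices to consider $A'\leq J$. Then $B$ embeds in $A/A'$, with index $p^m$ for some $m$ by \eqref{Hall}.

Assume (c), and write $\kappa=\Nm_Bx$. As $\kappa$ is fixed by $A$, summing over left cosets of $B$ gives $\Nm_{A/A'}x=p^m\kappa$. Since $\kappa$ is a multiple of $p^m\kappa$, (d) holds.

Assume (d). Then $A$ fixes $\kappa$, and summing over right cosets of $B$ gives $\kappa\in\Nm_B(C)$. If $p>1$, the index $[A':A'']$ in \eqref{tower} can be made an arbitrarily large power of $p$. Hence $\kappa$ has order prime to $p$, and (c) holds.
\end{proof}

\subsection{Sufficient conditions for a section to lift}
If $p=1$, then (c)$\Rightarrow$(a) is Lemma~\ref{Lem:finite}. We therefore assume $p>1$. We fix $A$, $B$ and $s$ as in Theorem~\ref{Thm:lift}, and let $\Gamma_A$ act on $H(K_s)$ through the corresponding $\rho$. The first step is to find the torus.

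\begin{lemma}\label{Lem:torus}
There is a cocycle $n\colon\Gamma_A\to N_H(T_0)(\F_p)$ with the following properties.
\begin{enumerate}
\item Its restriction to $\Gamma$ is continuous, and trivial in $H^1(K,H_r)$.
\item For the twisted action $\beta\star x=n_\beta\rho(\beta)x$ of $\Gamma_A$ on $X$, the group of coinvariants $X_{\Gamma_A}$ is finite.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $I$ be the kernel of the action of $\Gamma_A$ on $\overline{\F}_p\subset K_s$. The quotient $\Gamma_A/I$ is a subgroup of $\Gal(\overline\F_p/\F_p)$ containing $\Gal(\overline\F_p/\F_q)$, so it is isomorphic to $\widehat\Z$. Let $\varphi\in\Gamma_A$ map to a topological generator. Let $\Sigma$, $\Theta$ and $\sigma$ be the images of $\Gamma_A$, $I$ and $\varphi$ in the finite group of pinned automorphisms of $H$. Every homomorphism from $\widehat\Z$ to a finite group is continuous, so $\Sigma$ is generated by $\sigma$ and the normal subgroup $\Theta$.

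Choose one $\Theta$-orbit inside each $\Sigma$-orbit on $\Delta$, and call these $\Delta_1,\dots,\Delta_m$. Let $w_h$ be the longest element of the parabolic subgroup of $W$ defined by $\Delta_h$, and put $w=w_1\cdots w_m$. Each $w_h$ is fixed by $\Theta$, hence so is $w$.

Let $\tilde H$ be the simply connected cover of $H$, with maximal torus $\tilde T_0$. The Tits lift $\dot w\in N_{\tilde H}(\tilde T_0)(\F_p)$ is the product of the standard lifts of the simple reflections along a reduced word for $w$, and does not depend on the word \cite{Ti66}. It therefore lies in the finite group $Y=N_{\tilde H}(\tilde T_0)(\F_p)^\Theta$. Consider the homomorphism
\[\Gamma_A\to\Gamma_A/I\to Y\rtimes(\Sigma/\Theta),\qquad\varphi\mapsto(\dot w,\sigma).\]
Its second component is the natural map, so its first component is a cocycle. Let $n$ be the image of this cocycle in $H$. Then $n|_\Gamma$ is continuous, and its class comes from $H^1(K,\tilde H_r)$. That set is trivial by Theorem~\ref{Thm:Klocal}, which proves (1).

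The twisted action is through the finite group generated by $\Theta$ and $w\sigma$. For (2), we must show that a vector $v\in X\otimes\Q$ fixed by this group is zero. Put $a_h=\sum_{\alpha\in\Delta_h}\alpha^\vee$. If $u$ is fixed by $\Theta$, then $w_hu-u$ is fixed by $\Theta$ and lies in the span of $\Delta_h^\vee$, so it is a multiple of $a_h$. Starting from the $\Theta$-fixed vector $v_m=\sigma v$, we can thus write
\[v_{h-1}:=w_hv_h=v_h+c_ha_h\qquad(h=m,\dots,1).\]
Since $v_0=w\sigma v=v$, we get $v-\sigma v=\sum c_ha_h$. In the basis $\Delta^\vee$, the coordinates of $v-\sigma v$ add up to zero on each $\Sigma$-orbit. Hence all $c_h$ vanish, and $v$ is fixed by $\sigma$ and by each $w_h$.

The function $\alpha\mapsto\langle\alpha,v\rangle$ is then constant on the $\Sigma$-orbits in $\Delta$. It vanishes on $\Delta_h$, because $w_h\Delta_h=-\Delta_h$ and $w_hv=v$. So it vanishes on $\Delta$, and $v=0$.
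\end{proof}

From now on $X$ carries the twisted action. Let $S$ be the $K^B$-torus with cocharacter lattice $X$. The whole of $\Gamma_A$ acts diagonally on $S(K_s)=X\otimes K_s^\times$. Under the identification $S(K_s)=T_0(K_s)$, this action is $\beta\star t=n_\beta\,\beta(t)\,n_\beta^{-1}$. The second step is to extend cocycles of $S$ to $\Gamma_A$.

\begin{lemma}\label{Lem:extend}
Let $y\in H^1(K^B,S)$ have order $d$ prime to $p$, and assume that its restriction $y_K\in H^1(K,S)$ is fixed by $\Gamma_A$. Then there is a cocycle $t\colon\Gamma_A\to S(K_s)$ whose restriction to $\Gamma$ is continuous of class $y_K$.
\end{lemma}
\begin{proof}
Let $L$ be the minimal splitting field of $S$ over $K$. It is stable under $\Gamma_A$. The group $\Pi=\Gamma_A/\Gal(K_s/L)$ acts on $X$ and on $L$. It contains the finite group $\Pi_B=\Gal(L/K^B)$ and the finite normal subgroup $\Pi_1=\Gal(L/K)$. We use the cohomology of abstract groups, and the exact sequence of $\Pi$-modules
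\[0\to M_1\to M\to\bar M\to0,\qquad M_1=X\otimes U_L,\quad M=X\otimes L^\times,\quad \bar M=X\otimes(L^\times/U_L).\]
By Hilbert's Theorem 90, we may view $y$ in $H^1(\Pi_B,M)$ and $y_K$ in $H^1(\Pi_1,M)$. Let $\bar y$ and $\bar y_K$ be their images with coefficients in $\bar M$.

Let $P\leq\Pi$ be the subgroup acting trivially on both $X$ and $L^\times/U_L$. It is normal of finite index, and its image in $A$ lies in $J$. As $B\cap J=1$, we have $P\cap\Pi_B=P\cap\Pi_1$. This is trivial, because $\Pi_1$ acts faithfully on $X$. So $\Pi_B$ embeds in the finite group $Q=\Pi/P$, with index $p^m$ for some $m$ by \eqref{Hall}.

Now $\bar M$ is a $Q$-module, and $\Pi_1\leq\Pi_B$ is normal in $Q$. The double coset formula gives
\[\Res^Q_{\Pi_1}\Cor_{\Pi_B}^Q\,\bar y=\sum_{g\in Q/\Pi_B}g\,\bar y_K=p^m\bar y_K .\]
Choose an integer $u$ with $up^m\equiv1\pmod d$, and let $\bar c\in H^1(\Pi,\bar M)$ be the inflation of $u\Cor\bar y$. Then $d\bar c=0$, and $\bar c$ restricts to $\bar y_K$ on $\Pi_1$.

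Since $U_L$ is a pro-$p$ group, integers prime to $p$ act bijectively on $M_1$, hence on all its cohomology groups. So $\bar c$ maps to $0$ in $H^2(\Pi,M_1)$, and lifts to some $c\in H^1(\Pi,M)$. The class $dc$ comes from the $d$-divisible group $H^1(\Pi,M_1)$, so we can adjust $c$ to have $dc=0$.

The class $c|_{\Pi_1}-y_K$ is then killed by $d$ and comes from $H^1(\Pi_1,M_1)$. As $\Pi_1$ is finite, the latter group is killed by a power of $p$. Hence $c|_{\Pi_1}=y_K$. We take for $t$ the inflation to $\Gamma_A$ of a cocycle representing $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:lift}]
By Proposition~\ref{Prop:easy}, it remains to deduce (a) from (c) and (d) when $p>1$. Since $W$ acts trivially on $\Lambda$, the projection $X\to\Lambda$ induces an $A$-equivariant surjection $X_\Gamma\to C$. Choose $A'\leq A\cap J$ normal of finite index in $A$ and acting trivially on $X_\Gamma$. Put $\bar A=A/A'$, and view $B$ as a subgroup of $\bar A$.

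The norm $\Nm_{\bar A}$ on $X_\Gamma$ factors through $X_{\Gamma_A}$. By (d), there is $x\in X_{\Gamma_A}$ such that $\Nm_{\bar A}x$ maps to $\kappa(G)$. The group $X_{\Gamma_A}$ is finite by Lemma~\ref{Lem:torus}, and $\kappa(G)$ has order prime to $p$. So we may replace $x$ by its prime-to-$p$ component. Its transfer
\[y=\sum_{g\in B\backslash\bar A}gx\in X_{\Gamma_B}\]
then has finite order prime to $p$. By Theorem~\ref{Thm:Klocal}, $y$ is a class in $H^1(K^B,S)$, and its restriction to $K$ is $y_K=\Nm_By=\Nm_{\bar A}x$. This is fixed by $\Gamma_A$. Let $t$ be the cocycle given by Lemma~\ref{Lem:extend}.

The map $c_\beta=t_\beta n_\beta$ is a cocycle $\Gamma_A\to H(K_s)$, continuous on $\Gamma$. By Lemma~\ref{Lem:torus}, there is $g\in H(K_s)$ with $n_\gamma=g^{-1}\gamma(g)$ for all $\gamma\in\Gamma$. Conjugation by $g$ is then a $K$-embedding $S_K\to H_r$, which induces the projection $X\to\Lambda$ on fundamental groups. Since
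\[g\,c_\gamma\,\gamma(g)^{-1}=g\,t_\gamma\,g^{-1}\qquad(\gamma\in\Gamma),\]
the class of $c|_\Gamma$ is the image of $y_K$ under this embedding. By functoriality, its Kottwitz invariant is the image of $\Nm_{\bar A}x$ in $C$, namely $\kappa(G)$. Thus $c|_\Gamma$ has class $\xi(G)$, and $s$ lifts by Proposition~\ref{Prop:formal}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:local}]
The description of $\Aut_G(K)$ follows from Proposition~\ref{Prop:formal}(1) and Lemma~\ref{Lem:open}. The splitting criterion is Theorem~\ref{Thm:lift} for $A=\Aut_G(K)$.
\end{proof}

\begin{corollary}
Let $K$ have characteristic $p>0$. The sequence \eqref{SG} splits over some open subgroup of $\Aut_G(K)$ if and only if the order of $\kappa(G)$ is prime to $p$.
\end{corollary}
\begin{proof}
The condition is necessary by Theorem~\ref{Thm:lift}(c). Conversely, apply (c) to the section of Lemma~\ref{Lem:open}, for which $B=1$.
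\end{proof}

\section{The absolutely simple case over a local field}\label{Sec:simple}
Let $G$ be absolutely simple, and let $L$ be the fixed field of $\ker r$. When $[L:K]$ is $2$ or $3$, Stulemeijer \cite[Section 5]{St19} identifies \eqref{SR} with
\begin{equation}\label{SL}
1\to\Gal(L/K)\to\Aut(L\geq K)\to\Aut_L(K)\to1 .
\end{equation}
Here $\Aut(L\geq K)$ is the group of automorphisms of $L$ preserving $K$, and $\Aut_L(K)$ is its image in $\Aut(K)$. We first analyse this sequence for tame extensions.

\begin{lemma}\label{Lem:tame}
Let $K=\F_q(\!(T)\!)$ with $q=p^i$, and let $L/K$ be cyclic of prime degree $\ell$.
\begin{enumerate}
\item If $L/K$ is unramified, then $\Aut_L(K)=\Aut(K)$, and \eqref{SL} splits if and only if $\ell\nmid i$.
\item If $L/K$ is ramified and $\ell\neq p$, then $\Aut_L(K)$ has index $\ell$ in $\Aut(K)$, and \eqref{SL} splits if and only if $\ell^2\nmid q-1$.
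\end{enumerate}
\end{lemma}
\begin{proof}
In case (1), $\Aut(L\geq K)=(J\rtimes\F_q^\times)\rtimes\Gal(\F_{q^\ell}/\F_p)$. So \eqref{SL} splits if and only if $\Z/\ell i\Z\to\Z/i\Z$ has a section.

In case (2), $\ell$ divides $q-1$, and we may choose $T$ so that $L=K(\varpi)$ with $\varpi^\ell=T$. By Kummer theory, $\alpha$ extends to $L$ if and only if $\alpha(T)/T$ is an $\ell$-th power. This means that its residue lies in $(\F_q^\times)^\ell$, which gives the index.

If $\ell^2\nmid q-1$, then $\F_q^\times=\mu_\ell\times(\F_q^\times)^\ell$. The elements $\beta\in\Aut(L\geq K)$ for which $\beta(\varpi)/\varpi$ has residue in $(\F_q^\times)^\ell$ then form a complement to $\Gal(L/K)$. If $\ell^2\mid q-1$, then $\Gal(L/K)$ has no complement even in the cyclic group of the substitutions $\varpi\mapsto a\varpi$ with $a\in\F_q^\times$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:table}]
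The group $\Lambda$ is $\Z/m\Z$ in type $\ty A_{m-1}$, $\Z/2\Z$ in types $\ty B_n,\ty C_n,\ty E_7$, and $\Z/3\Z$ in type $\ty E_6$. In type $\ty D_n$ it is $\Z/4\Z$ for odd $n$ and $(\Z/2\Z)^2$ for even $n$. It is trivial in the other types. The group $E$ acts faithfully on $\Lambda$, and through $\pm1$ when $\Lambda$ is cyclic.

Since $\kappa=\kappa(G)$ is nonzero, $C\neq0$. So either $G$ is of inner type and $C=\Lambda$, or $G$ is of type $^2\ty A_{2n-1}$ or $^2\ty D_n$ and $C=\Z/2\Z$. Thus the table covers all cases. In inner type, the elements $(1,\beta)$ with $\beta\in\Gamma^+$ lie in $\bar{\mathcal N}$ and fix $\kappa$. In outer type, every automorphism of $C$ fixes $\kappa$. Theorem~\ref{Thm:local} and \eqref{SL} now give the stated value of $\Aut_G(K)$.

Let $A$ be either $\Aut_G(K)$ or one of its finite subgroups, and write $N$ for its order. We show that some section over $A$ lifts if and only if $N$ satisfies the condition in the table. By Theorem~\ref{Thm:lift} and Lemma~\ref{Lem:finite}, a section lifts exactly when $\kappa$ is a universal norm. Let $\Sigma$ be the image of $A$ in $\Aut(C)$. The orders of the finite quotients of $A$ are cofinal among the integers dividing $N$. So by \eqref{tower}, the group of universal norms is
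\[\bigcap_{m}\,m\Nm_\Sigma(C),\qquad m\text{ running over the integers dividing }N/|\Sigma|.\]

\emph{Inner types.} Sections are homomorphisms $A\to E$. The trivial one lifts if and only if $\kappa\in m\Lambda$ for all $m\mid N$. We make this explicit.
\begin{itemize}
\item For $\SL_n(D)$, $\kappa$ has order $d$ in $\Z/nd\Z$, and the condition is $\gcd(nd,N)\mid n$.
\item If $\Lambda$ has prime exponent $\ell$, the condition is $\ell\nmid N$.
\item In type $\ty D_n$ with $n$ odd, it is $4\nmid N$ if $\kappa$ has order $2$, and $2\nmid N$ if $\kappa$ has order $4$. Here $E=\{\pm1\}$, and $-1$ fixes $\kappa$ exactly in the first case.
\end{itemize}
If a nontrivial section lifts, then $\Sigma$ fixes $\kappa\neq0$. Triality fixes no nonzero element of $\Lambda$, so $\Sigma=\{1,\tau\}$ has order $2$. If $\Lambda$ is cyclic, then $\Nm_\Sigma=0$, which is impossible. This leaves type $\ty D_n$ with $n$ even, where $(1+\tau)\Lambda=\Lambda^\tau$ has order $2$. There, a section with image $\{1,\tau\}$ lifts if and only if $\tau\kappa=\kappa$ and $N/2$ is odd.

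Conversely, if $N$ is twice an odd number, then so is the order of the finite group $A/(A\cap J)$. Such a group has a quotient of order $2$. So for each $\tau\in E$ of order $2$, a section with image $\{1,\tau\}$ exists. This gives all the rows of inner type.

\emph{Outer types.} Here $\Sigma=1$, so a section lifts if and only if $N$ is odd. We must check that a section exists when $N$ is odd. If $A$ is finite, apply the Schur--Zassenhaus theorem to \eqref{SL}. Otherwise $A=\Aut_L(K)$ and $K=\F_q(\!(T)\!)$ with $p$ odd. By Lemma~\ref{Lem:tame}, $N=i(q-1)p^\infty$ if $L/K$ is unramified, and $N=\frac12i(q-1)p^\infty$ if it is ramified. So $L/K$ is ramified and $4\nmid q-1$, and \eqref{SL} splits by the same lemma.

It remains to prove the last assertion. By Galois descent, $G$ is defined over $K^F$, for $F$ finite, if and only if some section over $F$ lifts. Each condition in the table passes to divisors, and holds for $N$ as soon as it holds for all prime powers dividing $N$. Finally, every prime power dividing the order of $\Aut_G(K)$ divides the order of a finite subgroup, by Lemma~\ref{Lem:psub} and the existence of Hall subgroups.
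\end{proof}

\begin{proof}[Proof of the corollary in the introduction]
In inner type, $N=i(q-1)p^\infty$. This gives cases 1, 2 and 4, once we note that $q\equiv3\pmod4$ forces $i$ to be odd. As $N$ is even, there are no other cases of inner type. In outer type, the computation of $N$ in the preceding proof shows that $N$ is odd if and only if $L/K$ is ramified and $q\equiv3\pmod4$.
\end{proof}

\begin{remark}
For quasi-split absolutely simple $G$, the sequence \eqref{SG} always splits when $[L:K]$ is $1$ or $6$, and otherwise splits exactly when \eqref{SL} does \cite[Section 5]{St19}. Together with Lemma~\ref{Lem:tame}, the corollary thus gives a numerical answer for all absolutely simple groups over $\F_q(\!(T)\!)$ when $p\geq5$. For quasi-split groups with $L/K$ wildly ramified, which occur only for $p\leq3$, we do not make Stulemeijer's criterion more explicit.
\end{remark}

\section{Reductive groups over a global field}
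Let $k$ be a global field, so that $\Aut(k)$ is finite. Fix a section $s$ over $A\leq\Aut(k)$, with associated homomorphism $\rho$, and put $k_0=k^A$.

For each place $u$ of $k_0$, choose a place of $k_s$ above it, and let $v$ be the restriction of that place to $k$. Let $\Gamma(u)\leq\Gamma_A$ and $\Gamma(v)=\Gamma(u)\cap\Gamma$ be the decomposition groups, so that $A_v=\Gamma(u)/\Gamma(v)$. Let $\tr_u\colon\Lambda_{\Gamma(u)}\to\Lambda_{\Gamma(v)}$ be the transfer. We write $\xi_v$ for the localisation of $\xi(G)$, and $\kappa_v(G)\in\Lambda_{\Gamma(v)}$ for its Kottwitz invariant.

Assume that $s$ satisfies (i) and (ii) of Theorem~\ref{Thm:global}. Then each $\xi_v$ is the restriction of a class $\eta_u\in H^1((k_0)_u,H_\rho)$. For finite $u$, this follows from (ii) and Theorem~\ref{Thm:Klocal}. For infinite $u$, it holds because $k_v$ is either $(k_0)_u$ or $\mathbf C$. We take almost all $\eta_u$ trivial.

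\begin{definition}\label{Def:omega}
Put $o=\sum_u\kappa(\eta_u)\in\Lambda_{\Gamma_A}$. Let $\Omega$ be the quotient of $\Lambda_{\Gamma_A}$ by the images of all the groups $\ker\tr_u$. We define $\omega(s)$ as the image of $o$ in $\Omega$. It does not depend on the classes $\eta_u$, since $\tr_u\kappa(\eta_u)=\kappa_v(G)$.
\end{definition}

\begin{lemma}\label{Lem:omega}
Let $G$ be absolutely simple, and let $s$ satisfy {\rm(i)} and {\rm(ii)}.
\begin{enumerate}
\item Suppose that $\Gamma_A$ acts trivially on $\Lambda$, and let $e$ be the least common multiple of the orders $|A_v|$. Then $\omega(s)=0$ if and only if $\sum_u\frac{e}{|A_v|}\,\kappa_v(G)=0$. This always holds when $\Lambda$ is killed by a prime.
\item If $\Gamma_A$ acts nontrivially on $\Lambda$, then $\omega(s)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $\Nm_A\colon\Lambda_{\Gamma_A}\to\Lambda_\Gamma$ sends $\kappa(\eta_u)$ to $\sum_{a\in A/A_v}a\,\kappa_v(G)$. By (i), this is the sum of the invariants of $G$ at the places above $u$. So $\Nm_Ao=0$ by Theorem~\ref{Thm:Kglobal}. In particular, $\omega(s)=0$ whenever $\Nm_A$ is injective.

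(1) Here $\ker\tr_u$ is the $|A_v|$-torsion of $\Lambda$, and these subgroups generate the $e$-torsion. So $\omega(s)=0$ if and only if $eo=0$, which is the stated formula. Suppose that a prime $\ell$ kills $\Lambda$. If $\ell\nmid|A|$, then $\Nm_A$ is injective. Otherwise $\ell\mid e$ by Chebotarev's theorem, and $eo=0$.

(2) We may assume $\Lambda_{\Gamma_A}\neq0$. By the list of the groups $\Lambda$ in Section~\ref{Sec:simple}, $\Lambda_{\Gamma_A}$ then has order $2$, and $\Gamma_A$ acts through a group $\{1,\tau\}$. Either $\Lambda$ is cyclic and $\tau=-1$, or $\Lambda=(\Z/2\Z)^2$ and $-1=1$. In both cases $-1\in\{1,\tau\}$.

Suppose that some $g\in\Gamma_A$ acts on $\Lambda$ as $-1$ and has even order $f$ in $A$. By Chebotarev's theorem, there is a finite place $u$ with $\tr_u=1+g+\dots+g^{f-1}=0$. Then $\Omega=0$.

Suppose now that there is no such $g$. If $\Gamma$ acts nontrivially on $\Lambda$, every element of $A$ has a lift acting as $-1$. So $|A|$ is odd, and $\Nm_A$ is the identity of $\Z/2\Z$. If $\Gamma$ acts trivially, then $A$ maps onto $\{1,\tau\}$, and any preimage of $\tau$ has even order. So $\tau\neq-1$, hence $\Lambda=(\Z/2\Z)^2$, and the kernel of $A\to\{1,\tau\}$ has odd order. Then $\Nm_A=1+\tau$, which is injective on $\Lambda_{\Gamma_A}$.
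\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:global}]
We show that $s$ lifts if and only if it satisfies (i), (ii) and (iii). If $s$ lifts, then $\xi(G)$ is the restriction of some $\eta\in H^1(k_0,H_\rho)$ by Remark~\ref{Rem:finite}. This gives (i) and (ii). Taking for $\eta_u$ the localisations of $\eta$, we get $o=0$ by Theorem~\ref{Thm:Kglobal}.

Conversely, assume (i), (ii) and (iii). Let $\Gamma'$ be the kernel of the action of $\Gamma$ on $\Lambda$. The image of $\ker\tr_u$ in $\Lambda_{\Gamma_A}$ depends only on the conjugacy class of the image of $\Gamma(u)$ in the finite group $\Gamma_A/\Gamma'$. For infinite $u$ this image is cyclic, so by Chebotarev's theorem it also occurs at a finite place. Hence the finite places suffice to define $\Omega$.

At finite places $\kappa$ is bijective. Using (iii), we can therefore change finitely many $\eta_u$ by elements of $\ker\tr_u$ so as to obtain $o=0$. By Theorem~\ref{Thm:Kglobal}, the family $(\eta_u)$ then comes from a class $\eta\in H^1(k_0,H_\rho)$. Both $\xi(G)$ and the restriction of $\eta$ to $k$ are fixed by $A$, and they agree at one place above each $u$. So they agree at every place, and they are equal by Theorem~\ref{Thm:Kglobal}. Thus $s$ lifts.

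The last assertion follows from Lemma~\ref{Lem:omega}, since $\Lambda$ is killed by a prime outside types $\ty A_n$ and $\ty D_{2n+1}$.
\end{proof}

\begin{remark}
For central simple algebras, the sum in Lemma~\ref{Lem:omega}(1) is the classical expression for the Teichm\"uller class (see \cite{EML48}, \cite{ML48}). The standard example where it is nonzero shows that (iii) cannot be dropped. Take $k=\Q(\sqrt{13},\sqrt{17})$, for which $e=2$. Let $D$ have invariant $1/4$ at the four places above a totally split prime, and $0$ elsewhere. For $G=\SL_1(D)$, only the trivial section satisfies (i). It satisfies (ii) but not (iii).
\end{remark}

\appendix
\section{The Kottwitz map}\label{App}
We state the known results on Galois cohomology used above. They rest on theorems of Kneser, Bruhat--Tits, Harder and Chernousov. In characteristic $0$, see \cite[Theorem 1.2 and Proposition 2.6]{Ko86}. For all characteristics, including the compatibility with restriction, see \cite{Ko14} and \cite{BK23}. We write $\pi_1(M)$ for the algebraic fundamental group of $M$. For a subgroup $\Gamma'$ of finite index in $\Gamma$, the \textbf{transfer} from $\Gamma$-coinvariants to $\Gamma'$-coinvariants is $x\mapsto\sum_{g\in\Gamma'\backslash\Gamma}gx$.

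\begin{theorem}\label{Thm:Klocal}
For a connected reductive group $M$ over a non-archimedean local field $K$, there is a canonical bijection of pointed sets
\[\kappa\colon H^1(K,M)\to(\pi_1(M)_\Gamma)_{\mathrm{tors}},\]
functorial in $M$. For a finite separable extension of $K$, restriction corresponds to the transfer. For tori, $\kappa$ is the Tate--Nakayama isomorphism of groups. For $\mathrm{PGL}_m$, it is the Hasse invariant up to sign.
\end{theorem}

The map $\kappa$ is built from the fundamental classes of local class field theory, so it is compatible with isomorphisms of local fields. Over $\mathbf R$ and $\mathbf C$ the map $\kappa$ still exists and turns restriction into transfer, but it need not be bijective.

\begin{theorem}\label{Thm:Kglobal}
For an adjoint semisimple group $M$ over a global field $k$, localisation is an injection $H^1(k,M)\to\bigoplus_vH^1(k_v,M)$. Its image consists of the families $(\eta_v)$ with $\sum_v\kappa(\eta_v)=0$ in $\pi_1(M)_\Gamma$.
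\end{theorem}

The injectivity follows by twisting from the Hasse principle for adjoint groups. For that principle, see \cite[Theorem 6.22]{PlR94} over number fields and the appendix of \cite{PaR22} over function fields.

\end{document}
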